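\documentclass[11pt,twoside]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\BoP}{\noindent {\sc Proof: }}
\newcommand{\EoP}{\hfill$\Box$\vspace{6pt}}
\newcommand{\NoP}{\hfill$\Box$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the ribbon condition for cylinder knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamm and Obermeyer showed that a billiard knot in a cylinder becomes a
ribbon knot when its rotational symmetry is factored out. We give a short
elementary proof. After a suitable rotation the factor knot is a closed
$s$-string braid which cancels completely once $s-1$ of its crossings are
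smoothed.
\end{abstract}

\pagestyle{myheadings}
\markboth{\sc The ribbon condition for cylinder knots}{\sc The ribbon condition for cylinder knots}

\section{Introduction to cylinder knots}

The study of knotted billiard trajectories goes back to \cite{JP} and
\cite{L1}. For the round cylinder, C.~Lamm and D.~Obermeyer proved that the
factor knot of such a trajectory by its rotational symmetry is ribbon
(\cite{LO}, Theorem 3.3). In this article we give a simpler proof of their
full result, which is Theorem \ref{main} below. We begin with the curves in
question.

\begin{Def}
{\rm
Let $s,n,m$ be positive integers with $\gcd(s,n)=1$ and $n\ge 2s+1$, and let
$\phi\in\R$. Let $p:\R\to\C$ be the polygonal path with
$p(\frac kn)=e^{2\pi i sk/n}$ for $k\in\Z$ which is affine between these
parameters, and put $g(t)=2|t-\lfloor t\rfloor-\frac12|$. The billiard curve
$Z(s,n,m,\phi)$ with {\sl phase} $\phi$ is
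$$
f:\R/\Z\to\C\times\R,\qquad f(t)=\bigl(p(t),\,g(mt+\phi)\bigr).
$$
It is called a {\sl cylinder knot} if $f$ is injective.
}
\end{Def}

The proof in \cite{LO} first shows that the knot type, up to mirror image,
does not depend on the phase. The knot is then moved to a singular curve with
a symmetry plane. Its singularities are located with the help of a lemma on
rational ratios of tangents, which is proved in cyclotomic fields. Finally
the curve is spanned by a disk, and both are desingularized. The outcome is a
symmetric union in the sense of \cite{KT} and \cite{L2}.

M.~Soret and M.~Ville \cite{SV} treated the related Lissajous-toric knots.
They also use phase independence, and they obtain a braid of the form
$Q\alpha Q^{-1}\beta$ by computing the sign of every crossing. Their formulas
do not cover cylinder knots: the deformation from one family to the other can
change the knot type, see \cite{L3}.

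We work with the given knot and only rotate it. This makes the phase so small
that the intermediate value theorem compares each crossing with its mirror
image (Lemma \ref{mirror}). That step is our contribution. It replaces phase
independence, the cyclotomic lemma and the desingularization, and no crossing
sign has to be computed.

The other ideas are known. The mirror symmetry and the use of (\ref{saw})
below come from \cite{LO}. The different roles of the sum and the difference
of the parameters of a crossing appear in \cite{LO} and \cite{L3}. The shape
of our braid is that of \cite{SV}, and such braids are studied in general in
\cite{BK}. Reading braid letters as bands of a ribbon surface is the method
of L.~Rudolph \cite{Ru}. No result of these articles is needed for the proof
of the theorem.

\section{Elementary properties of the factor knot}

We fix a cylinder knot $K=Z(s,n,m,\phi)$ and write
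$$
d=\gcd(n,m),\qquad N=\frac nd,\qquad M=\frac md .
$$
Both $s$ and $M$ are coprime to $N$. The sawtooth function satisfies
$g(a+\frac12)=1-g(a)$ and
\begin{equation}\label{saw}
g(a)=g(b)\quad\Longleftrightarrow\quad a-b\in\Z\ \mbox{ or }\ a+b\in\Z .
\end{equation}

Each chord of $p$ subtends the angle $\frac{2\pi s}{n}<\pi$ at the origin. So
we can write $p(t)=\rho(t)e^{2\pi i\alpha(t)}$ with $\rho>0$ and a continuous
increasing function $\alpha$, where $\alpha(0)=0$ and $\alpha(1)=s$. Thus $K$
misses the axis $0\times\R$ and has linking number $s$ with it. The shift
$t\mapsto t+\frac1d$ rotates $f(t)$ about this axis by $\frac{2\pi s}{d}$.
Since $\gcd(s,d)=1$, this rotation generates all rotations by multiples of
$\frac{2\pi}{d}$. Hence they preserve $K$, which means that $K$ has
{\sl cyclic period} $d$.

The {\sl factor knot} $K^{(d)}$ is the quotient of $K$ by these rotations,
that is, its image under the map which multiplies the polar angle by $d$.
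With $r(t)=\rho(\frac td)$ and $\theta(t)=d\,\alpha(\frac td)$ it has the
injective parametrization
\begin{equation}\label{factor}
\bigl(w(t),h(t)\bigr)=\bigl(r(t)e^{2\pi i\theta(t)},\,g(Mt+\phi)\bigr),
\qquad t\in\R/\Z .
\end{equation}
The polygon is regular and symmetric about the real axis, and $\rho$
decreases from a vertex to the midpoint of the next chord. This gives:
\begin{align}
& r(-t)=r(t), && r(t+\tfrac1N)=r(t),
  && r'<0 \mbox{ on } (0,\tfrac1{2N}), \label{radius}\\
& \theta(-t)=-\theta(t), && \theta(t+\tfrac1N)=\theta(t)+\tfrac sN,
  && \theta'>0 \mbox{ on } (0,\tfrac1N). \label{angle}
\end{align}
In particular $K^{(d)}$ is a closed braid on $s$ strings, and
$w(-t)=\overline{w(t)}$.

\begin{Lem}\label{cross}
a) All multiple points of $w$ are transverse double points.

\noindent
b) The parameters $t,u$ of a crossing satisfy $t+u=\frac kN$ with $k\in\Z$.
The crossing lies on the real axis if and only if $N$ divides $k$.

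\noindent
c) Exactly $s-1$ crossings lie on the real axis.
\end{Lem}

\BoP
Let $w(t)=w(u)$ with $t-u\notin\Z$. By (\ref{radius}) we have
$u=\frac kN\pm t$ for some $k\in\Z$. The plus sign is impossible: it gives
$\frac{sk}{N}=\theta(u)-\theta(t)\in\Z$, hence $N\mid k$ and $t-u\in\Z$.
Therefore
$$
t+u=\tfrac kN \qquad\mbox{and}\qquad t-u\notin\tfrac1N\Z .
$$

a) A third parameter $v$ of the same point would satisfy both
$t+v\in\frac1N\Z$ and $u-v\notin\frac1N\Z$, which contradicts
$t+u\in\frac1N\Z$. Moreover $2t\notin\frac1N\Z$, so $r'(u)=-r'(t)\ne0$ and
$\theta'(u)=\theta'(t)>0$. Hence the two branches are transverse.

b) Modulo 1 we have $2\theta(t)\equiv\theta(t)+\theta(u)=\frac{sk}{N}$. The
point $w(t)$ is real exactly if this is an integer, that is, if $N\mid k$.

c) The angle $\theta$ grows by $s$ during one period, so $w(t)$ is real for
$2s$ values of $t\in\R/\Z$. These are $0$, $\frac12$ and $s-1$ pairs
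$\{t,-t\}$. By b) the pairs are precisely the crossings on the real axis.
\EoP

Recall that a knot is {\sl strongly positive amphicheiral} if some
orientation-reversing involution of $\R^3$ maps it to itself and preserves
its orientation.

\begin{Lem}\label{amphi}
If $N$ is even, then $K^{(d)}$ is strongly positive amphicheiral.
\end{Lem}

\BoP
Here $s$ and $M$ are odd, so $w(t+\frac12)=-w(t)$ and
$h(t+\frac12)=1-h(t)$. The point reflection $(z,x)\mapsto(-z,1-x)$ therefore
acts on the knot as the shift $t\mapsto t+\frac12$.
\EoP

\section{The ribbon condition}

In this section we show that the two halves of the braid on either side of
the real axis cancel, once the knot has been turned into the right position.

Substituting $t+\frac jN$ for $t$ in (\ref{factor}) shows that $K^{(d)}$ is a
rotated copy of the curve (\ref{factor}) with phase $\phi+\frac{Mj}{N}$.
Since $\gcd(M,N)=1$, the numbers $\frac{Mj}{N}$, $j\in\Z$, run through all
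multiples of $\frac1N$ modulo 1. The phase matters only modulo 1, so after a
rotation we may assume
\begin{equation}\label{small}
|\phi|\le\frac1{2N}.
\end{equation}

The mirror image of the crossing with parameters $t,u$ is the crossing with
parameters $-t,-u$. We compare the heights at these two points.

\begin{Lem}\label{mirror}
Let $t,u$ be the parameters of a crossing which is not on the real axis. Then
$h(t)-h(u)$ and $h(-t)-h(-u)$ have the same sign.
\end{Lem}

\BoP
Put $D(\psi)=g(Mt+\psi)-g(Mu+\psi)$. As $g$ is even, the two differences are
$D(\phi)$ and $D(-\phi)$. Neither is zero, because $K^{(d)}$ has no
self-intersections. If their signs differ, then $D(\psi)=0$ for some $\psi$
with $|\psi|<|\phi|$, and (\ref{saw}) gives
$$
M(t-u)\in\Z\qquad\mbox{or}\qquad M(t+u)+2\psi\in\Z .
$$
In the first case $D$ vanishes identically, contrary to $D(\phi)\neq0$. The
second case is impossible as well. By Lemma \ref{cross}\,b) and
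$\gcd(M,N)=1$, the number $M(t+u)$ is a multiple of $\frac1N$ but not an
integer, whereas $|2\psi|<\frac1N$ by (\ref{small}).
\EoP

A knot is {\sl ribbon} if it bounds an immersed disk all of whose
self-intersections are ribbon singularities.

\begin{Prop}\label{ribbon}
The factor knot $K^{(d)}$ is obtained from the trivial link with $s$
components by attaching $s-1$ bands. It is a ribbon knot.
\end{Prop}

\BoP
We read the diagram counterclockwise as a braid word $A\,Q\,B\,Q'$. The words
$A$ and $B$ record the crossings on the positive and on the negative real
axis, and $Q$ and $Q'$ those in the open upper and lower half-planes.

Complex conjugation matches the letters of $Q$ with those of $Q'$. It
reverses their order and keeps their radial positions. By Lemma \ref{mirror}
it takes overpasses to overpasses, and since $r'(-t)=-r'(t)$, an overpass
running outwards is matched with one running inwards. So $\sigma_j^{\pm1}$ is
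matched with $\sigma_j^{\mp1}$, and $Q'=Q^{-1}$.

By Lemma \ref{cross}\,c) the words $A$ and $B$ have $s-1$ letters in total.
Deleting them leaves the closure of $QQ^{-1}$. This is the trivial link with
$s$ components, and it bounds $s$ disjoint disks. Putting a letter back
amounts to attaching a small half-twisted band between two adjacent strings.
The bands are disjoint, and if they are narrow and in general position, they
pass through the disks in ribbon singularities only. Thus $K^{(d)}$ bounds an
immersed surface made of $s$ disks and $s-1$ bands. This surface is connected
because its boundary is, and its Euler characteristic is 1. Hence it is a
disk.
\EoP

Collecting these facts, we arrive at the result of Lamm and Obermeyer.

\begin{Thm}\label{main}
Let $K=Z(s,n,m,\phi)$ be any cylinder knot and $d=\gcd(n,m)\ge1$. Then $K$
has cyclic period $d$, its linking number with the axis is $s$, and $K^{(d)}$
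is a ribbon knot. Consequently

a) the determinant of $K^{(d)}$ is a square,

b) the Arf invariant of $K^{(d)}$ is zero,

c) the signature of $K^{(d)}$ is zero.

\noindent
For even $\frac nd$ the knot $K^{(d)}$ is, in addition, strongly positive
amphicheiral.
\end{Thm}

\BoP
The period and the linking number were found at the beginning of Section 2.
Proposition \ref{ribbon} gives the ribbon property and Lemma \ref{amphi} the
last assertion.

Parts a)--c) hold for every ribbon knot, by three classical facts. The
Alexander polynomial of a ribbon knot is $F(t)F(t^{-1})$ up to a unit, with
$F\in\Z[t]$ \cite{FM}. So the determinant is $F(-1)^2$, and being odd it is
congruent to 1 modulo 8. The Arf invariant of a knot is zero if and only if
its determinant is $\pm1$ modulo 8 \cite{Le}. The signature of a ribbon knot
is zero \cite{Mu}.
\EoP

\begin{Cor}
A cylinder knot which has no cyclic period $d>1$ is ribbon.\NoP
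\end{Cor}

As pointed out in \cite{LO}, this rules out $8_{10}$, a non-periodic knot of
determinant 27.

\begin{Rem}
{\rm
1.) The theorem has been proved for every phase which gives a knot, so it
covers the knots denoted by $Z(s,n,m)$ in \cite{LO}. That such a phase always
exists, and that its choice affects the knot only up to mirror image, are
separate results of \cite{LO}. We have neither used nor reproved them.

\medskip
\noindent
2.) For Proposition \ref{ribbon} we needed only that (\ref{factor}) is
injective, that (\ref{radius}) and (\ref{angle}) hold, and that $s$ and $M$
are coprime to $N$. With $r(t)=2+\cos(2\pi Nt)$ and $\theta(t)=st$ the same
proof shows that Lissajous-toric knots with pairwise coprime parameters are
ribbon (\cite{L3}; \cite{SV}, Theorem 1). Their cosine height function makes
no difference, since $\cos(2\pi a)$ is an increasing function of $g(a)$.
}
\end{Rem}

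\end{document}
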